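\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\disc}{disc}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oP}{\overline{P}}
\newcommand{\Rt}{\widetilde{R}_{\infty}}
\newcommand{\Rth}{\widehat{\widetilde{R}}_{\infty}}
\newcommand{\red}{\mathrm{red}}

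\begin{document}

\title[The mixed characteristic perfection, by elementary means]{An elementary proof of the almost Cohen-Macaulay property of the mixed characteristic perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification\/}: 13A35, 13B22, 13F35, 14G45}
\keywords{Almost Cohen-Macaulay algebra, Flatness lemma, Perfectoid ring, Root closure, Witt vectors}

\begin{abstract}
Ishizuka and Shimomoto obtain a perfectoid almost Cohen-Macaulay algebra from a complete local domain of mixed characteristic by adjoining $p$-power roots of generators of the maximal ideal. We give a short proof of their theorem and remove its normality hypothesis. The proof uses no almost purity, Riemann extension, perfectoid spaces or prismatic cohomology. It does not assume Andr\'e's flatness lemma either: we derive that lemma from one computation with Witt coordinates.
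\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, rings are commutative and unital, and $p$ is a fixed prime. For a complete Noetherian local domain of characteristic $p$ with perfect residue field, adjoining all $p$-power roots of generators of the maximal ideal produces the perfect closure, which is almost Cohen-Macaulay \cite{RSS}. Ishizuka and Shimomoto \cite{IS} showed that the same recipe works in mixed characteristic, after a normalization along $p$ and a completion.

The purpose of this paper is to prove their theorem by ordinary commutative algebra and Witt vectors. In \cite{IS}, parts (3) and (4) below are stated for normal $R$. We do not need this assumption.

\begin{maintheorem}
Let $(R,\fm,k)$ be a complete Noetherian local domain of mixed characteristic $(0,p)$ with $k$ perfect. Suppose that $\fm=(p,x_2,\dots,x_n)$ and that $p,x_2,\dots,x_d$ is a system of parameters, and put $A:=W(k)[[x_2,\dots,x_d]]\subseteq R$. Fix compatible systems of $p$-power roots of $p,x_2,\dots,x_n$ in an absolute integral closure $R^+$, and set
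\[
R_j:=R[p^{1/p^j},x_2^{1/p^j},\dots,x_n^{1/p^j}],\qquad R_\infty:=\bigcup_{j\ge0}R_j .
\]
Write $C(R_\infty)$ and $\Rt$ for the $p$-root closure and the integral closure of $R_\infty$ in $R_\infty[1/p]$, and use a hat for $p$-adic completion. There is a nonzero $g\in\widehat{R}_\infty$, with a compatible system of $p$-power roots in $\widehat{R}_\infty$, for which the following hold.
\begin{enumerate}
\item $\widehat{R}_\infty\to\Rth$ is $(p)^{1/p^\infty}$-almost surjective.
\item $\Rth$ is a perfectoid domain contained in $\widehat{R^+}$, and $g$ has nonzero image in it.
\item Both $\Rth$ and $\widehat{C(R_\infty)}$ are $(pg)^{1/p^\infty}$-almost flat and $(pg)^{1/p^\infty}$-almost faithful over $A$. Hence they are $(pg)^{1/p^\infty}$-almost Cohen-Macaulay.
\item For some nonzero $h\in A$, the ring $\Rt[1/h]$ is a filtered union of finite \'etale $A[1/h]$-subalgebras.
\end{enumerate}
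\end{maintheorem}

Let us recall the earlier arguments. In \cite{IS}, part (1) comes from Bhatt's surjectivity theorem for uniform completions, or from \cite[Theorem 7.4]{BS} combined with \cite{Ish}. Both rest on Andr\'e's flatness lemma \cite{And18}. Part (3) is approached by tilting, and uses Riemann's extension theorem, Galois coverings and almost purity in characteristic $p$. A shorter argument, due to Bhatt and a referee, is recorded in \cite[\S6]{IS}. It uses perfectoidization, the flatness lemma and the almost purity theorem of \cite{BS}, as in \cite{CLMST}. It treats the ring obtained by adjoining the roots formally, which is in general not $R_\infty$.

Our proof has three steps.

\emph{Adjoining roots.} In a perfectoid ring $W(K)/(\xi)$, the class of $w$ acquires $p$-power roots once some $w+\xi y$ is a Teichm\"uller element. We take a generic Witt vector $y=(y_0,y_1,\dots)$ and set the higher coordinates of $w+\xi y$ equal to zero. These equations are deformations of $y_i^p=0$, so they define a flat algebra. This proves the flatness lemma (Theorem \ref{flatness}).

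\emph{Root closures.} Over the resulting flat cover, and modulo $p$, passing to the $p$-root closure of a quotient just means dividing by the nilradical (Proposition \ref{closure}). This gives (1) and the perfectoid property, and it produces $g$.

\emph{A direct factor.} Away from an explicit discriminant $h$, each $R_j$ is a direct factor of a complete intersection that is finite \'etale over $A$. This is (4). Over the flat cover, the same splitting gives (3).

Several ideas here are not ours. The algebra in the first step is modeled on the prismatic envelopes by which Bhatt and Scholze prove the flatness lemma \cite[Propositions 3.13 and 7.11]{BS}; explicit presentations and monomial bases of such envelopes appear in \cite{Ogus} and \cite[\S2]{Tsuji}. Deducing surjectivity by descent from a cover with many roots is the strategy of \cite[Theorem 7.4]{BS}, and the role of the $p$-root closure is known from \cite{Roberts}, \cite[\S2.1]{CS} and \cite{Ish}. Navarro Chafloque \cite{NC} describes perfectoid ideals modulo $p$ and obtains elements like our $g$, using \cite{BS}. The comparison with a complete intersection is the idea of Ma's short proof of the direct summand theorem \cite{Ma}, which follows \cite{And20} and takes the flatness lemma as input. Our contribution is to make the first two steps direct computations, and to make the third apply to $R_\infty$ itself.

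No result of \cite{IS} is assumed. From perfectoid theory we use only the basic facts following Definition \ref{pre}. That $\widehat{R^+}$ is a domain is a theorem of Heitmann \cite{Hei}, which is also quoted in \cite{IS}. It is needed only for the word ``domain'' in (2), and we include a proof in the appendix.

\subsection*{Notation}
\begin{itemize}
\item We put $O:=\mathbb{Z}[p^{1/p^\infty}]$ and $\varpi:=p^{1/p}$. For an $O$-algebra $T$, the map $\varphi_T\colon T/\varpi T\to T/pT$ is $a\mapsto a^p$.
\item For a $p$-torsion-free ring $T$, the \emph{$p$-root closure} $C(T)$ consists of the $x\in T[1/p]$ with $x^{p^j}\in T$ for some $j$. It is a ring \cite[Proposition 1]{Roberts}.
\item If $T\to T'$ is a map of $p$-torsion-free rings and $pM=0$, then $\Tor_i^T(T',M)=\Tor_i^{T/pT}(T'/pT',M)$. We use this without comment.
\item Let $(A,\fm_A)$ be Noetherian local, and let $B$ be an $A$-algebra with an element $\tau$ and compatible roots $\tau^{1/p^j}$. A $B$-module is \emph{$(\tau)^{1/p^\infty}$-almost zero} if every $\tau^{1/p^j}$ kills it. Such modules are closed under extensions. We call $B$ \emph{almost flat} if $\Tor_i^A(B,M)$ is almost zero for all $M$ and $i>0$, and \emph{almost faithful} if $B\otimes_AM$ is not almost zero for any $M\neq0$. It is \emph{almost Cohen-Macaulay} if $B/\fm_AB$ is not almost zero and, for each system of parameters $s_1,\dots,s_d$ of $A$ and each $i$, the kernel of $s_i$ on $B/(s_1,\dots,s_{i-1})B$ is almost zero.
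\end{itemize}

\section{Preliminary Lemmas}

\begin{definition}\label{pre}
A $p$-torsion-free $O$-algebra $T$ is \emph{root closed} if $\varphi_T$ is injective, and \emph{preperfectoid} if $\varphi_T$ is bijective.
\end{definition}

Being root closed means that $T=C(T)$. Indeed, suppose that $\varphi_T$ is injective, $x\in T[1/p]$ and $x^p\in T$. If $\varpi^mx\in T$ with $m>0$, then $(\varpi^mx)^p\in pT$, so $\varpi^{m-1}x\in T$. Hence $x\in T$. The converse follows by taking $x=a/\varpi$.

We recall the following from \cite[Lemma 3.10 and Remark 3.11]{BMS}. If $T$ is preperfectoid, then $\widehat{T}$ is a $p$-torsion-free perfectoid ring. Its tilt $K:=\varprojlim_{a\mapsto a^p}T/pT$ is perfect, and $\pi:=(p,p^{1/p},\dots)\in K$ is a non-zero-divisor. The map $\theta\colon W(K)\to\widehat{T}$, $[c]\mapsto c^\sharp$, is surjective with kernel generated by $\xi:=p-[\pi]$. In particular $K/\pi K=T/pT$.

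\begin{lemma}\label{radical}
Let $J$ be an ideal of a root closed ring $T$. Assume either that $J=0$, or that $T$ is preperfectoid and $J$ is generated by a union of compatible systems of $p$-power roots. Then:
\begin{enumerate}
\item if $a^p\in J+p^mT$, then $a\in J+\varpi^mT$;
\item $\sqrt{J}\subseteq J+pT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $J$ is congruent modulo $pJ$ to $b^p$ for some $b\in J$. To see this in the second case, write the element as $\sum c_iu_i^p$ with $u_i\in J$, choose $b_i$ with $b_i^p\equiv c_i \pmod{pT}$, and take $b=\sum b_iu_i$.

(1): We use induction on $m$, the case $m=0$ being trivial. Let $a^p\in J+p^{m+1}T$, and choose $b\in J$ with $a^p-b^p\in pJ+p^{m+1}T$. By the binomial formula, $(a-b)^p\in p(J+p^mT)$. So $a-b=\varpi a'$ for some $a'\in T$, and cancelling $p$ gives $(a')^p\in J+p^mT$. By induction, $a\in J+\varpi^{m+1}T$.

(2): By (1), the ideal $\bigcap_m(J+p^mT)$ is radical.
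\end{proof}

The next lemma is also in \cite[\S4]{IS}, with essentially this proof.

\begin{lemma}\label{integral}
Let $T$ be a $p$-torsion-free $O$-algebra with integral closure $\widetilde{T}$ in $T[1/p]$. Then $p^{1/p^j}\widetilde{T}\subseteq C(T)\subseteq\widetilde{T}$ for all $j$. If $C(T)$ is preperfectoid, then so is $\widetilde{T}$.
\end{lemma}

\begin{proof}
Let $y\in\widetilde{T}$. Then $T[y]\subseteq p^{-r}T$ for some $r$, so $(p^{1/p^j}y)^{p^m}\in T$ for large $m$. This proves the first assertion. For the second, $\widetilde{T}$ is clearly root closed. Write $\varpi y=a^p+pb$ with $a,b\in C(T)$. The element $z:=a/p^{1/p^2}$ satisfies $z^p=y-\varpi^{p-1}b$, so $z\in\widetilde{T}$. As $\varpi^{p-1}b\in C(T)$ is a $p$-th power modulo $p$, so is $y$.
\end{proof}

We also need a standard way to pass from $B/pB$ to $B$ (compare \cite{CLMST}).

\begin{lemma}\label{lift}
Let $A$ be a $p$-torsion-free Noetherian local ring, and let $B$ be a $p$-torsion-free, $p$-adically complete $A$-algebra with an element $\tau$ and compatible roots $\tau^{1/p^j}$. Suppose that $\Tor_i^{A/pA}(B/pB,M)$ is $(\tau)^{1/p^\infty}$-almost zero for all $A/pA$-modules $M$ and all $i>0$. Then $B$ is $(\tau)^{1/p^\infty}$-almost flat over $A$.
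\end{lemma}

\begin{proof}
It suffices to test on finitely generated modules $M$. The hypothesis covers those killed by $p$, hence those killed by a power of $p$. So we may assume that $M$ is $p$-torsion-free. Tensor a resolution of $M$ by finite free modules with $B$ to get a complex $(G_\bullet,\partial)$. For $i>0$, the module $H_i(G_\bullet/p)=\Tor_i^{A/pA}(B/pB,M/pM)$ is almost zero.

Fix $j$ and a cycle $z_0\in G_i$, and put $\epsilon_m:=1/p^{j+m}$. For $m\ge1$ we can write successively $\tau^{\epsilon_m}z_{m-1}=\partial w_m+pz_m$, where $z_m$ is again a cycle because $G_\bullet$ is $p$-torsion-free. The numbers $\delta_m:=1/p^j-\epsilon_1-\dots-\epsilon_m$ are positive, and telescoping gives
\[
\tau^{1/p^j}z_0=\partial\Big(\sum_{m\ge1}p^{m-1}\tau^{\delta_m}w_m\Big).\qedhere
\]
\end{proof}

\section{The Flatness Lemma via Witt Coordinates}

\begin{theorem}[Andr\'e's flatness lemma]\label{flatness}
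For every preperfectoid ring $T$ there is a preperfectoid $T$-algebra $P$ such that $T/pT\to P/pP$ is faithfully flat and every element of $T$ has a compatible system of $p$-power roots in $P$.
\end{theorem}

\begin{proof}
Write $\widehat{T}=W(K)/(\xi)$ as above. For each $f\in T$, choose $c_f\in K$ and $u_f\in W(K)$ with $f=\theta([c_f]+pu_f)$. Let $F$ be the polynomial ring over $K$ in variables $y_{f,i}$ ($f\in T$, $i\ge0$), and put $y_f:=(y_{f,0},y_{f,1},\dots)\in W(F)$. Define $z_f,e_{f,i}\in F$ as the Witt coordinates of
\begin{equation}\label{witt}
[c_f]+[\pi]u_f+\xi y_f=(z_f,e_{f,0},e_{f,1},\dots).
\end{equation}
In $W(F/\pi F)$ the left side becomes $[c_f]+py_f=(c_f,y_{f,0}^p,y_{f,1}^p,\dots)$. Hence
\[
e_{f,i}\equiv y_{f,i}^p\pmod{\pi F}.
\]

Consider the products $y^\alpha e^\beta$, where $\alpha,\beta$ are finitely supported multi-indices and all entries of $\alpha$ are less than $p$. Modulo $\pi$ they are the monomial basis of $F/\pi F$. A basis of a free module modulo a nilpotent ideal lifts to a basis, so they form a basis of $F/\pi^mF$ over $K/\pi^mK$ for every $m$. Those with $\beta\ne0$ span the ideal generated by all the $e_{f,i}$. Therefore, for $D:=F/(e_{f,i})_{f,i}$,
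\begin{equation}\label{free}
D/\pi^mD\ \text{ is free over }K/\pi^mK\text{ with basis }\{y^\alpha\}.
\end{equation}
In particular, $\pi a\in\pi^{m+1}D$ implies $a\in\pi^mD$. After dividing $D$ by $\bigcap_m\pi^mD$, we may thus assume that $D$ is $\pi$-torsion-free, and \eqref{free} still holds.

Let $L$ be the colimit of $D$ along Frobenius. It is a perfect, $\pi$-torsion-free $K$-algebra. Since $K$ is perfect, $K/\pi K\to L/\pi L$ is the colimit along Frobenius of the maps $K/\pi^{p^j}K\to D/\pi^{p^j}D$. So it is faithfully flat by \eqref{free}.

Put $P:=W(L)/(\xi)$, an algebra over $\widehat{T}$. Then $P/pP=L/\pi L$ and $P/\varpi P=L/\pi^{1/p}L$, so $P/pP$ is faithfully flat over $T/pT$ and $\varphi_P$ is bijective. If $pa=\xi b$ in $W(L)$, then $\pi$ kills the image of $b$ in $L$, so $b\in pW(L)$ and $a\in(\xi)$. Thus $P$ is $p$-torsion-free. Finally, the right side of \eqref{witt} equals $[z_f]$ in $W(L)$, while the left side equals $f$ in $P$. So the elements $[z_f^{1/p^j}]$ are compatible roots of $f$.
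\end{proof}

\section{Root Closures of Quotient Rings}\label{sec:closure}

In this section $T$ is preperfectoid, $P$ is as in Theorem \ref{flatness}, and $\oP:=P/pP$. For an ideal $\fa\subseteq T$, we define
\[
\fa^*:=\text{the image of }\sqrt{\fa P}\text{ in }\oP .
\]
Choose generators $a_\lambda$ of $\fa$ and compatible roots of them in $P$, and let $J\subseteq P$ be the ideal generated by all these roots. Then $J\subseteq\sqrt{\fa P}=\sqrt{J}\subseteq J+pP$ by Lemma \ref{radical}. Hence
\begin{equation}\label{star}
\fa^*=(a_\lambda^{1/p^j})_{\lambda,j}\,\oP,\qquad (\fa+\fb)^*=\fa^*+\fb^*,\qquad \fa^*\fb^*\subseteq(\fa\fb)^*.
\end{equation}
Here the second formula follows from the first, and the third is clear from the definition.

\begin{proposition}\label{closure}
Suppose that $T/\fa$ is $p$-torsion-free, and put $C:=C(T/\fa)$. Then there is an isomorphism of $\oP$-algebras
\[
C/pC\otimes_{T/pT}\oP\cong\oP/\fa^*.
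\]
Consequently, $T\to C/pC$ is surjective and $C$ is preperfectoid.
\end{proposition}

\begin{proof}
If $M$ is a $p$-torsion-free $T$-module, then so is $M\otimes_TP$, because $\Tor_1^T(P,M/pM)=0$ by the flatness of $\oP$. Thus $E:=C\otimes_TP$ and $P/\fa P$ are $p$-torsion-free, and $P/\fa P\subseteq E\subseteq(P/\fa P)[1/p]$. Passing to reduced rings and writing $Q:=P/\sqrt{\fa P}$, we get
\[
Q\subseteq E_{\red}\subseteq Q[1/p].
\]

The ring $Q$ is root closed. Indeed, with $J$ as above, if $a^p\in\sqrt{\fa P}+pP=J+pP$, then $a\in J+\varpi P$ by Lemma \ref{radical}(1). Now $E_{\red}$ is generated over $Q$ by the images of elements of $C$, and each of these has a $p^j$-th power in $Q$ for some $j$. Hence $E_{\red}=Q$.

The ring $E$ is root closed too. Indeed, identify $T/\varpi T$ with $T/pT$ by $\varphi_T$, and $P/\varpi P$ with $\oP$ by $\varphi_P$. Then $\varphi_E$ is the base change of the injection $\varphi_C$ along the flat map $T/pT\to\oP$. By Lemma \ref{radical}(2), the nilradical of $E$ lies in $pE$. Therefore $E/pE=Q/pQ=\oP/\fa^*$, which is the asserted isomorphism.

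The map $T/pT\to C/pC$ thus becomes surjective after a faithfully flat base change, so it is surjective. It follows that $\varphi_C$ is surjective.
\end{proof}

\begin{corollary}\label{element}
Let $a\in T$ be such that $T/aT$ is $p$-torsion-free. There is $g\in\widehat{T}$ with compatible $p$-power roots such that $g\equiv a\pmod{p\widehat{T}}$ and every $g^{1/p^j}$ maps into $(a)^*$ under $\widehat{T}\to T/pT\to\oP$.
\end{corollary}

\begin{proof}
Put $C:=C(T/aT)$, and let $H$ be the kernel of the surjection $T\to C/pC$. It contains $a$, and it maps into $(a)^*$ by Proposition \ref{closure}. Given $u\in H$, choose $b\in T$ with $b^p\equiv u\pmod{pT}$. The image of $b$ lies in $\varpi C$ because $C$ is root closed. By surjectivity, $u':=b-\varpi s$ lies in $H$ for some $s\in T$, and $(u')^p\equiv u\pmod{pT}$. Iterating from $a_0:=a$, we obtain $a_j\in H$ with $a_{j+1}^p\equiv a_j\pmod{pT}$. Now take $g^{1/p^j}:=\lim_{m}a_{j+m}^{p^m}$, which is congruent to $a_j$ modulo $p$.
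\end{proof}

\section{The Root Tower of a Complete Local Domain}

\begin{construction}\label{setup}
Let $R$ be as in the Main Theorem. Discarding the $x_i$ that are zero changes nothing, so we assume that there are none. By Cohen's structure theorem, $R$ is finite over $A$, and $t_i\mapsto x_i$ defines a surjection $S:=W(k)[[t_2,\dots,t_n]]\to R$. We identify $A$ with $W(k)[[t_2,\dots,t_d]]\subseteq S$, and put $\oA:=A/pA$.

Let $S_j:=S[p^{1/p^j},t_2^{1/p^j},\dots,t_n^{1/p^j}]$, a finite free $S$-algebra, and let $S_\infty:=\bigcup_jS_j$. The ring $S_\infty$ is preperfectoid, since $S_\infty/pS_\infty=k[[\pi,t_2,\dots,t_n]]_{\mathrm{perf}}/(\pi)$ with $\varpi$ corresponding to $\pi^{1/p}$. Let $I_j$ and $I=\bigcup_jI_j$ be the kernels of the surjections $S_j\to R_j$ and $S_\infty\to R_\infty$.

For $d<i\le n$, let $f_i\in A[t_i]$ be the minimal polynomial of $x_i$ over $\Frac(A)$. Set
\[
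\ff:=(f_{d+1},\dots,f_n)\subseteq S,\qquad h:=p\,t_2\cdots t_d\prod_{d<i\le n}f_i(0)\disc(f_i)\in A\setminus\{0\}.
\]
The ring $A[t_i]/(f_i)=A[x_i]$ is local and $x_i$ is not a unit in it, so $f_i$ is a power of $t_i$ modulo $\fm_A$. By Weierstrass division, $S/\ff=A[t_{d+1},\dots,t_n]/(f_{d+1},\dots,f_n)$, which is finite free over $A$.

We apply Section \ref{sec:closure} to $T=S_\infty$, and write $\ff^*$ and $I_j^*$ for $(\ff S_\infty)^*$ and $(I_jS_\infty)^*$. From now on, $C:=C(R_\infty)$.
\end{construction}

\begin{lemma}\label{etale}
The algebra $R_j[1/h]$ is finite \'etale over $A[1/h]$. Moreover, there is $b_j\in S_j$ with $b_jI_j\subseteq\ff S_j$ and $h\in\sqrt{I_j+b_jS_j}$.
\end{lemma}

\begin{proof}
The ring $(S/\ff)[1/h]$ is finite \'etale over $A[1/h]$ because the discriminants are inverted. The elements $p,t_2,\dots,t_n$ are units in it; for $i>d$, note that $t_i$ divides $f_i(0)$ in $S/\ff$. Hence $(S_j/\ff S_j)[1/h]$ is finite \'etale over the normal domain $A[1/h]$, and so it is a finite product of domains. Its quotient $R_j[1/h]$ is a domain containing $A[1/h]$, so by incomparability it is one of the factors. Write the corresponding idempotent as $b_j/h^N$. Since $S_j/\ff S_j$ and $R_j$ have no $h$-torsion, we get $b_jI_j\subseteq\ff S_j$ and $b_j-h^N\in I_j$.
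\end{proof}

\begin{lemma}\label{ci}
The ring $\oP/\ff^*$ is flat over $\oA$.
\end{lemma}

\begin{proof}
Let $s_2,\dots,s_d$ be any system of parameters of $\oA$. Then $f_{d+1},\dots,f_n,s_2,\dots,s_d$ is a system of parameters of the regular local ring $S/pS$. So it is a regular sequence on the faithfully flat algebra $\oP$. Regularity of a sequence is unaffected by replacing its terms with powers, or conversely \cite[Tag 07DV]{Stacks}. Hence $s_2,\dots,s_d$ is regular on $\oP/(f_{d+1}^{1/p^j},\dots,f_n^{1/p^j})$ for each $j$. A module over a regular local ring on which every system of parameters is regular is flat \cite[6.7]{HH}. By \eqref{star}, $\oP/\ff^*$ is therefore a filtered colimit of flat $\oA$-modules.
\end{proof}

\begin{proposition}\label{kill}
Every element of $S_\infty/pS_\infty$ that maps into $(h)^*$ kills $\Tor_i^{\oA}(C/pC,M)$ for all $\oA$-modules $M$ and all $i>0$.
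\end{proposition}

\begin{proof}
Let $\gamma\in(h)^*$. By Lemma \ref{etale} and \eqref{star},
\[
(h)^*\subseteq I_j^*+(b_j)^*\qquad\text{and}\qquad (b_j)^*I_j^*\subseteq\ff^*\subseteq I_j^*.
\]
Choose $\gamma'\in(b_j)^*$ with $\gamma-\gamma'\in I_j^*$. Multiplication by $\gamma$ on $\oP/I_j^*$ then factors as
\[
\oP/I_j^*\xrightarrow{\ \gamma'\ }\oP/\ff^*\longrightarrow\oP/I_j^*,
\]
and the middle term is flat over $\oA$. So $\gamma$ kills $\Tor_i^{\oA}(\oP/I_j^*,M)$. Since $I^*=\bigcup_jI_j^*$, it kills
\[
\Tor_i^{\oA}(\oP/I^*,M)\cong\Tor_i^{\oA}(C/pC,M)\otimes_{S_\infty/pS_\infty}\oP,
\]
where the isomorphism comes from Proposition \ref{closure}. By faithful flatness, $\Tor_i^{\oA}(C/pC,M)$ embeds in this module.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We keep the notation of Construction \ref{setup}. Write $h=p^rh_0$ with $r\ge1$ and $h_0\in A\setminus pA$. As $S_\infty$ is flat over $A$, the ring $S_\infty/h_0S_\infty$ is $p$-torsion-free. Corollary \ref{element} gives $g\in\widehat{S}_\infty$ with compatible roots such that
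\begin{equation}\label{g}
g\equiv h_0\pmod{p},\qquad\text{and every }(pg)^{1/p^j}\text{ maps into }p^{1/p^j}(h_0)^*\subseteq(h)^*.
\end{equation}
The element $g$ of the theorem is its image in $\widehat{R}_\infty$.

To see that $g$ is not too small, we use valuations. For an integer $\ell\ge1$, let $\nu_\ell$ be the Gauss valuation
\[
\nu_\ell\Big(\sum_\alpha a_\alpha t^\alpha\Big):=\min_\alpha\big(\ell\operatorname{ord}_p(a_\alpha)+|\alpha|\big)\qquad(a_\alpha\in W(k))
\]
on $A$. If $c\in A\setminus pA$, then $\nu_\ell(c)<\ell=\nu_\ell(p)$ for large $\ell$. Let $\mathcal{V}$ be the set of all extensions of the various $\nu_\ell$ to $\Frac(R^+)$. Each $v\in\mathcal{V}$ is nonnegative on $R^+$. It extends by continuity to a valuation $\widehat{R^+}\to\mathbb{Q}_{\ge0}\cup\{\infty\}$, possibly with nonzero support, and $v\ge1$ on $\fm_A\widehat{R^+}$. Choose $v$ with $v(h_0)<v(p)$. Then $v(g)=v(h_0)<\infty$ by \eqref{g}, and hence
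\begin{equation}\label{nondeg}
(pg)^{1/p^j}\notin\fm_A\widehat{R^+}\quad\text{for large }j.
\end{equation}

\begin{proof}[Proof of the Main Theorem (1)]
By Proposition \ref{closure}, $R_\infty\to C/pC$ is surjective, so $\widehat{R}_\infty\to\widehat{C}$ is surjective. By Lemma \ref{integral}, multiplication by $p^{1/p^j}$ on $\Rt$ factors $C$-linearly through $C$. After completion, this shows that $p^{1/p^j}\Rth$ lies in the image of $\widehat{C}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (2)]
The ring $\Rt$ is preperfectoid by Proposition \ref{closure} and Lemma \ref{integral}, so $\Rth$ is perfectoid. Since $\Rt$ is integrally closed in $\Rt[1/p]$, we have $p^mR^+\cap\Rt=p^m\Rt$ for all $m$. Thus $\Rth$ embeds in $\widehat{R^+}$, which is a domain (Theorem \ref{domain}). The image of $g$ is nonzero because $v(g)<\infty$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (3)]
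Here ``almost'' refers to $(pg)^{1/p^\infty}$, and $B$ is either $\widehat{C}$ or $\Rth$. Let $M$ be an $\oA$-module and $i>0$. By \eqref{g} and Proposition \ref{kill}, $\Tor_i^{\oA}(C/pC,M)$ is almost zero. Multiplication by $p^{1/p^j}$ on $\Rt/p\Rt$ factors through $C/pC$. So $\Tor_i^{\oA}(\Rt/p\Rt,M)$ is killed by $p^{1/p^j}(pg)^{1/p^j}$ for all $j\ge1$. This element divides $(pg)^{1/p^{j-1}}$, so that module is almost zero as well. By Lemma \ref{lift}, $B$ is almost flat over $A$.

By \eqref{nondeg}, $B/\fm_AB$ is not almost zero. A nonzero $A$-module $M$ contains a copy of $A/\fb$ for some $\fb\subseteq\fm_A$, and the kernel of $B/\fb B\to B\otimes_AM$ is almost zero by almost flatness. If $B\otimes_AM$ were almost zero, then $B/\fb B$ and its quotient $B/\fm_AB$ would be too. So $B$ is almost faithful.

Finally, let $s_1,\dots,s_d$ be a system of parameters of the regular ring $A$. The kernel of $s_i$ on $B/(s_1,\dots,s_{i-1})B$ is a quotient of $\Tor_1^A(B,A/(s_1,\dots,s_i))$, so it is almost zero.
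\end{proof}

\begin{proof}[Proof of the Main Theorem (4)]
Since $p$ divides $h$, we have $\Rt[1/h]=\bigcup_jR_j[1/h]$. Now apply Lemma \ref{etale}.
\end{proof}

\appendix

\section{The Completion of \texorpdfstring{$R^+$}{R+} is a Domain}

For completeness we prove Heitmann's theorem in our setting, with no claim of novelty. See \cite{HM} for more on valuations of $\widehat{R^+}$. We use two classical facts.

\begin{itemize}
\item \emph{The Izumi--Rees theorem} \cite{Rees} (see also \cite{HS}). Let $R'$ be a complete Noetherian local domain. Let $v,w$ be divisorial valuations centered at its maximal ideal, so that their residue fields have transcendence degree $\dim R'-1$ over that of $R'$. Then $w\ge\kappa v$ on $R'$ for some $\kappa>0$.
\item \emph{Newton polygons.} Let $y$ have minimal polynomial $X^r+c_1X^{r-1}+\dots+c_r$ over a valued field with valuation $v$. Then the minimum of $v'(y)$, over the extensions $v'$ of $v$ to an algebraic closure, is $\min_i v(c_i)/i$.
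\end{itemize}

\begin{theorem}[Heitmann \cite{Hei}]\label{domain}
For $R$ as in the Main Theorem, $\widehat{R^+}$ is a domain.
\end{theorem}

\begin{proof}
Let $\mathcal{V}$ be as in Section \ref{sec:proof}, and let $0\ne b\in\widehat{R^+}$. Choose $m$ and $y\in R^+\setminus p^mR^+$ with $b\equiv y\pmod{p^m}$. Since $y/p^m$ is not integral over $A$, some coefficient $c_i\in A$ of the minimal polynomial of $y$ over $\Frac(A)$ is not divisible by $p^{im}$. Then $\nu_\ell(c_i)<im\ell$ for large $\ell$. So some $v\in\mathcal{V}$ has $v(y)<mv(p)$, and in particular $v(b)=v(y)<\infty$.

Suppose now that $ab=0$ with $a\ne0$. By the same argument, $w(a)<\infty$ for some $w\in\mathcal{V}$. Let $R'$ be the integral closure of $A$ in $\Frac(A)(y)$, a complete normal local domain finite over $A$. The $\nu_\ell$ are divisorial, hence so are the restrictions of $v$ and $w$ to $R'$. Thus $w\ge\kappa v$ on $R'$ for some $\kappa>0$.

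Given $N$, choose $z\in R^+$ with $a\equiv z\pmod{p^N}$. Every $v'\in\mathcal{V}$ that agrees with $v$ on $R'$ has $v'(b)=v(y)<\infty$. Hence $v'(a)=\infty$ and $v'(z)\ge Nv(p)$. So the coefficients $c_i'\in R'$ of the minimal polynomial of $z$ over $\Frac(R')$ satisfy $v(c_i')\ge iNv(p)$. It follows that $w(c_i')\ge i\kappa Nv(p)$, and therefore $w(z)\ge\kappa Nv(p)$. Thus $w(a)\ge N\min\{\kappa v(p),w(p)\}$ for every $N$, a contradiction.
\end{proof}

\end{document}
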